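\documentclass[prc,10pt,notitlepage,onecolumn,nofootinbib,showkeys]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Self-consistent quark cluster expansion with an analytic Mott transition
for lattice QCD thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Beth--Uhlenbeck thermodynamic potential for hadron--quark--gluon matter in
which the quark mass, and with it the Mott dissociation of the hadrons, follows from a gap
equation. We show that the customary step-like phase shifts then exclude a crossover. We
replace them by Bargmann phase shifts, for which the cluster density of states is elementary
and the pressure is analytic through the Mott point. Every stable solution of the gap
equations has a convex pressure and a squared speed of sound $c_s^2\le 1/2$, at any
temperature and baryochemical potential. Three inequalities are necessary and sufficient for
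the existence of a medium-independent mean-field potential that reproduces a given pressure,
baryon number susceptibility and chiral condensate exactly. A fourth one governs $\chi_4^B$.
The potential is given explicitly. We verify the three inequalities for the hadron resonance
gas below 160~MeV and for lattice QCD data from 160 to 400~MeV, when the Mott regions are
narrow and the Polyakov loop is small below 220~MeV. The solution is a local minimum of the
thermodynamic potential; we do not show that it is the global one.
\end{abstract}
\keywords{Beth--Uhlenbeck approach; Mott dissociation; gap equation; causality;
lattice QCD thermodynamics}
\maketitle

\section{Introduction}

Lattice QCD (LQCD) has established that hadronic matter turns into a quark--gluon plasma (QGP)
through an analytic crossover \cite{Aoki}. It provides the pressure \cite{WB14,HotQCD} and the
baryon number fluctuations \cite{WB12} across this transition in the continuum limit. An
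effective model that is to carry this information to finite density should reproduce the data,
be as smooth as they are, and remain stable and causal where no data exist.

Switching functions \cite{Albright} and the recent statistical mixture of two equations of
state, which preserves convexity \cite{Yang}, describe the data well. However, their hadrons
are not made of quarks. Quasiparticle models reconstruct a mean-field potential from LQCD and
continue it to finite chemical potential \cite{Gorenstein,Peshier,Schneider}, but contain no
bound states.

The Beth--Uhlenbeck approach treats hadrons as quark clusters \cite{Hufner}. On this basis
Blaschke, Devyatyarov and Kaczmarek \cite{BDK} combined a hadron resonance gas (HRG) with Mott
dissociation (MHRG) and a Polyakov-loop QGP, and described the LQCD pressure at zero chemical
potential. They inserted the quark mass as a prescribed function of temperature. The extension
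to finite density and colored clusters \cite{BCIR} assumes instead that the mass drops
suddenly. Reference~\cite{BIR} names the solution of the gap equation in the correlated medium
as an open task and expects that it would justify this sudden switch. A self-consistent
treatment of correlations in the mean field is also left open in the latest formulation of the
theory \cite{BRB}. Self-consistent schemes exist for composite mesons \cite{Ebert} and for
nucleons \cite{Bastian}, but to our knowledge not for a full HRG in agreement with LQCD.

We give such a scheme here. It keeps the continuum thresholds and Mott temperatures of
\cite{BDK} and improves on Refs.~\cite{BDK,BCIR} in four respects. The quark mass solves a gap
equation that includes the back-reaction of all clusters. The transition is analytic.
Stability and causality are proven at finite chemical potentials. Finally, the input is
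reproduced exactly through order $\mu_B^2$, under explicit necessary and sufficient
conditions. All results are analytic, and the numbers quoted are values of closed formulas or
published data.

\section{Cluster Virial Expansion with a Medium-Independent Potential}

Let $\mu=(\mu_B,\mu_Q,\mu_S)$. Our ansatz for the thermodynamic potential is
\begin{equation}
\label{Omega}
\Omega(T,\mu;\zeta)=V(\zeta)-K(T,\mu;\zeta),\qquad
K=P_{\rm MHRG}(T,\mu;m)+z_qP_Q(T,\mu;m,\phi)+z_gP_G(T).
\end{equation}
The four order parameters $\zeta=(m,\phi,z_q,z_g)$ are positive. They are the light quark
mass, the traced Polyakov loop and two weights that carry the virial corrections of the
plasma. The mean-field potential $V$ depends neither on $T$ nor on $\mu$. The kinetic part $K$
is a finite sum of terms
\begin{equation}
\label{F}
F=T\int_0^\infty dE\,g(E)\,\psi(\xi),\qquad \xi=\frac{E-\mu_i}{T},
\end{equation}
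where $g$ is a density of states and $\psi$ is the logarithm of the partition function of one
mode. Since $\psi''$ is the variance of the occupation number, $\psi''>0$.

\subsection{Beth--Uhlenbeck Model with Analytic Mott Dissociation}

We have $P_{\rm MHRG}=\sum_iP_i$, summed over a finite list of mesons, baryons and antibaryons
with vacuum masses $M_i$ and degeneracies $d_i$, where
\begin{equation}
\label{BU}
P_i=d_i\int\frac{dM}{\pi}\,\frac{d\delta_i}{dM}\,p(M).
\end{equation}
Here $p(M)$ is the ideal gas pressure, given by (\ref{F}) with
$g=E\sqrt{E^2-M^2}/2\pi^2$ and $\psi=\mp\ln(1\mp e^{-\xi})$ for mesons (baryons). Square roots
of negative arguments in densities of states are understood to vanish. For a cluster of $N_i$
constituents, $N_s$ of them strange, we take the threshold from \cite{BDK},
\begin{equation}
\label{thr}
M_{{\rm thr},i}=\sqrt2\,[(N_i-N_s)m+N_sm_s],\qquad m_s=m+94.5~{\rm MeV}.
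\end{equation}
For mesons we require $|\mu_i|<\min(M_i,M_{{\rm thr},i})$. This places no restriction on
$\mu_B$.

With $k^2=M^2-M_{{\rm thr},i}^2$, we adopt the phase shift
\begin{equation}
\label{delta}
\delta_i=\begin{cases}
\pi\,\Theta(\kappa_i)\,\Theta(k^2+\kappa_i^2), & k^2<0,\\
\arctan(\kappa_i/k)+\arctan(\Lambda_i/k), & k^2>0,
\end{cases}
\end{equation}
which belongs to the Bargmann potential $-2\Lambda_i^2/\cosh^2(\Lambda_ir-a)$ with
$\tanh a=\kappa_i/\Lambda_i$ \cite{Bargmann}. We tie its parameters to the quark mass by
\begin{equation}
\label{kappa}
y_i=M_{{\rm thr},i}^2-M_i^2,\qquad \Lambda_i=(y_i^2+\eta^4)^{1/4},\qquad
\kappa_i=y_i/\Lambda_i .
\end{equation}
The scale $\eta>0$ is common to all hadrons and sets the width of the Mott region. Since
$|\kappa_i|<\Lambda_i$, the phase shift is nonnegative. For $y_i>0$ there is a bound state,
whose squared mass $M_{{\rm thr},i}^2-\kappa_i^2$ lies between $M_i^2$ and $M_i^2+\eta^2/2$. At
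the Mott point $y_i=0$ it becomes a virtual state. The threshold value of $\delta_i$ then drops
from $\pi$ to $0$, while $\delta_i(\infty)=0$, as the Levinson theorem demands.

The mass integral in (\ref{BU}) can be done. We drop the index $i$ on $\kappa$, $\Lambda$ and
$M_{\rm thr}$, and set $u=E^2-M_{\rm thr}^2$. Using
\begin{equation}
\int_0^{\sqrt u}\frac{dk}{\pi}\,\frac{|c|\sqrt{u-k^2}}{k^2+c^2}
=\frac12\left(\sqrt{u+c^2}-|c|\right)
\end{equation}
for $c=\kappa,\Lambda$ and adding the bound state, we find that $P_i$ has the form (\ref{F})
with
\begin{equation}
\label{h}
g_i=\frac{d_iE}{2\pi^2}\,h(u),\qquad
h(u)=\begin{cases}
\Theta(\kappa)\sqrt{u+\kappa^2}, & u<0,\\[2pt]
\frac12\left[\kappa+\Lambda+\sqrt{u+\kappa^2}-\sqrt{u+\Lambda^2}\right], & u\ge0 .
\end{cases}
\end{equation}
Although $d\delta_i/dM$ takes both signs, $h$ is continuous, nonnegative, bounded and
\emph{nondecreasing}.

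Next we define $G(s)=T\int_s^\infty ds'\,\psi((\sqrt{s'}-\mu_i)/T)$. An integration by parts
gives $P_i=(d_i/4\pi^2)\int G(M_{\rm thr}^2+u)\,dh(u)$. In the variable $q=\sqrt{u+\kappa^2}$,
the $\kappa$-dependent part of this integral is
\begin{equation}
\left[\Theta(\kappa)\int_0^\kappa+\frac12\int_{|\kappa|}^\infty\right]dq\,
G(M_{\rm thr}^2+q^2-\kappa^2)
=\frac12\int_{-\kappa}^\infty dq\,G(M_{\rm thr}^2+q^2-\kappa^2)
\end{equation}
for either sign of $\kappa$, because the integrand is even in $q$. The $\Lambda$-dependent part
is the negative of the same expression with $\kappa\to-\Lambda$. Shifting $q$, we obtain
\begin{equation}
\label{closed}
P_i=\frac{d_i}{8\pi^2}\int_0^\infty dt\,
\left[G(M_{\rm thr}^2+t^2-2\kappa t)-G(M_{\rm thr}^2+t^2+2\Lambda t)\right].
\end{equation}
Both arguments are at least $\min(M_i^2,M_{\rm thr}^2)$, where $G$ is analytic, and the
integrand decays exponentially. These properties persist in a complex neighborhood of the
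parameters, where the integral thus converges uniformly. As (\ref{kappa}) is analytic in $m$,
\emph{the cluster pressure is analytic in $T$, $\mu$ and $m$, including at the Mott point.} The
compensation between a disappearing bound state and the continuum is known from the second
virial coefficient \cite{Rogers} and from scalar field theory \cite{Samanta}.
Equation~(\ref{closed}) makes it explicit for relativistic kinematics and quantum statistics.

We will also need the limit $\eta\to0$. For $y_i\le0$ it gives $\kappa=-\Lambda$ and $P_i=0$.
For $y_i>0$ it gives a bound state at $M_i$ and a phase shift $2\arctan(\sqrt{y_i}/k)$ that
falls monotonically. In both cases,
\begin{equation}
\label{deficit}
d_i\,p(M_i)-P_i\big|_{\eta=0}
=\text{a positive superposition of ideal gases with }M\ge\max(M_i,M_{{\rm thr},i}).
\end{equation}
The function $h$ is jointly continuous in $E$, $m$ and $\eta\ge0$. By dominated convergence,
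$P_i$ and its derivatives with respect to $T$ and $\mu$ approach this limit uniformly on
compact sets of $(T,m)$.

\subsection{Polyakov-Loop Quark--Gluon Plasma}

The gluon term is $P_G=8\pi^2T^4/45$. The quark term is that of the Polyakov-loop
Nambu--Jona-Lasinio model \cite{Fukushima} with a real loop variable, $\bar\phi=\phi$,
\begin{equation}
P_Q=2T\sum_{f=u,d,s}\sum_\pm\int\frac{d^3p}{(2\pi)^3}\,
\psi_\phi\!\left(\frac{\sqrt{p^2+m_f^2}\pm\mu_f}{T}\right),\qquad
\psi_\phi(\xi)=\ln\left[1+3\phi\,(e^{-\xi}+e^{-2\xi})+e^{-3\xi}\right],
\end{equation}
where $m_u=m_d=m$.

\subsection{Perturbative Contribution}

The two-loop pressure of massless QCD is \cite{Kapusta}
\begin{equation}
\label{2loop}
\frac{8\pi^2T^4}{45}\left(1-\frac{15\alpha_s}{4\pi}\right)
+\sum_f\left[\frac{7\pi^2T^4}{60}\left(1-\frac{50\alpha_s}{21\pi}\right)
+\left(\frac{\mu_f^2T^2}{2}+\frac{\mu_f^4}{4\pi^2}\right)
\left(1-\frac{2\alpha_s}{\pi}\right)\right].
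\end{equation}
Since $3\cdot\frac{7}{60}(\frac{50}{21}-2)=\frac{8}{45}\cdot\frac34$, for three flavors this
equals $z_qP_Q+z_gP_G$ at $m_f=0$ and $\phi=1$, with
\begin{equation}
\label{zpert}
z_q=1-\frac{2\alpha_s}{\pi},\qquad z_g=1-\frac{9\alpha_s}{2\pi}.
\end{equation}
The two weights therefore accommodate the complete $\mathcal O(\alpha_s)$ correction at all
chemical potentials, including the purely gluonic diagrams that are absent from the virial
terms of \cite{BDK,BCIR}. Near the crossover they act like the confinement factor of
\cite{Schneider}.

\section{Stationarity Conditions for the Order Parameters}

The gap equations are
\begin{equation}
\label{gap}
\partial_\zeta V=\partial_\zeta K .
\end{equation}
The equation for $m$ contains the back-reaction $\partial P_{\rm MHRG}/\partial m$ of the
clusters. We call a solution \emph{stable} if the matrix $H=\partial_\zeta^2\Omega$ is positive
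definite. Its pressure is $P=-\Omega$. At $\mu=0$ we want the solution to follow the LQCD
chiral condensate $\Delta_{l,s}$, in the parametrization of \cite{BDK},
\begin{equation}
\label{mL}
m_L(T)=m_0\,\Delta_{l,s}(T)+5.5~{\rm MeV},\qquad
\Delta_{l,s}=\frac12\left[1-\tanh\frac{T-156.5~{\rm MeV}}{26~{\rm MeV}}\right].
\end{equation}
We choose $m_0=600$~MeV, which puts the last Mott point at 190~MeV, as found there.

\subsection{Step-Like Phase Shifts}

The phase shift of \cite{BDK} equals $\pi$ for $M_i<M<M_{{\rm thr},i}$ and vanishes otherwise.
It gives
\begin{equation}
\label{step}
P_i=d_i\max\{p(M_i)-p(M_{{\rm thr},i}),\,0\}.
\end{equation}
\emph{With (\ref{step}), no continuous branch of local minima of $\Omega$ passes through a Mott
point. This holds for every differentiable $V$, even one that depends on $T$ and $\mu$.}

To see this, let $m$ increase through the value at which $M_{{\rm thr},i}=M_i$. The derivative
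$\partial\Omega/\partial m$ then jumps \emph{down} by $\sum\sqrt2\,N_id_i\,n_s(M_i)$, where
$n_s=-\partial p/\partial M>0$ and the sum covers the hadrons with this Mott point. At a local
minimum the left derivative is $\le0$ and the right derivative is $\ge0$, which is impossible
here. The mass must therefore jump across every Mott point.

Prescribing a smooth $m(T)$ does not remove the discontinuity. By (\ref{step}), the entropy
density then jumps at each Mott temperature by $d_in_s(M_i)|dM_{{\rm thr},i}/dT|$. For pions,
Eq.~(\ref{mL}) gives $n_s\approx0.032\,T^3$ and $|dM_{\rm thr}/dT|\approx8.7$. The jump is
about $0.8\,T^3$, or nine percent of the total entropy density. From here on we use
(\ref{delta}).

\subsection{Stability and Causality}

Let $x=(T,\mu)$, and denote the gradient and Hessian with respect to $x$ by $\nabla$ and
$\nabla\nabla$. Since $K$ is analytic, the implicit function theorem shows that for analytic
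$V$ a stable solution is analytic in $x$, with
\begin{equation}
\label{envelope}
\nabla\zeta=H^{-1}\partial_\zeta\nabla K,\qquad \nabla P=\nabla K,\qquad
\nabla\nabla P=\nabla\nabla K+(\partial_\zeta\nabla K)^{\sf T}H^{-1}(\partial_\zeta\nabla K).
\end{equation}
\emph{For every such $V$ and every stable solution, $\nabla\nabla P$ is positive definite and
the adiabatic speed of sound obeys}
\begin{equation}
\label{cs}
0<c_s^2\le\tfrac12 .
\end{equation}

Stability and causality can be combined into one matrix inequality that is linear in the
pressure, a fact also used in \cite{LMI}. We show that the clusters satisfy it. For a vector
$v$ and numbers $t$ and $\nu>0$, define
\begin{equation}
\mathcal Q_\nu[F]=v\cdot(\nabla\nabla F)v+2t\,v\cdot\nabla F+\frac{t^2}{\nu}\,x\cdot\nabla F .
\end{equation}
Consider a term (\ref{F}) at fixed $\zeta$. Put $N(E)=\int_0^Eg\,dE'$ and $A=v_i+\xi v_T$,
where $v_T$ and $v_i$ are the variations of $T$ and $\mu_i$ along $v$. The first derivative of
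$T\psi$ along $v$ is $v_T\psi-A\psi'$, and its derivative with respect to $E$ is $-A\psi''/T$.
The second derivative of $T\psi$ along $v$ is $A^2\psi''/T$. For $v=x$ one has $A=E$.
Integrating the first derivatives by parts, we get
\begin{equation}
\label{moments}
\left\{v\cdot(\nabla\nabla F)v,\;\;v\cdot\nabla F,\;\;x\cdot\nabla F\right\}
=\int dE\,\frac{\psi''}{T}\left\{gA^2,\;\;NA,\;\;NE\right\},
\end{equation}
and hence
\begin{equation}
\mathcal Q_\nu[F]=\int dE\,\frac{\psi''}{T}
\left[\left(g-\frac{\nu N}{E}\right)A^2
+\frac{\nu N}{E}\left(A+\frac{tE}{\nu}\right)^2\right].
\end{equation}
This is nonnegative if $Eg\ge\nu N$. For quarks and gluons $g/E$ is nondecreasing, and by
(\ref{h}) the same is true for every cluster. Thus $N\le Eg/2$ and $\mathcal Q_2[K]\ge0$. By
(\ref{envelope}), $\mathcal Q_2[P]\ge\mathcal Q_2[K]\ge0$. Moreover, $\nabla\nabla P$ is
positive definite, because $A$ vanishes identically for all three quark flavors only if $v=0$.

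In an adiabatic compression all densities $\nabla P=(s,n_B,n_Q,n_S)$ change by a common factor,
so $x$ moves along $v=(\nabla\nabla P)^{-1}\nabla P$. The pressure changes in proportion to
$J=v\cdot\nabla P>0$, and the energy density in proportion to $w=x\cdot\nabla P>0$. Therefore
$c_s^2=J/w$. With this $v$ and $t=-2J/w$ we have $0\le\mathcal Q_2[P]=J(1-2c_s^2)$, which
proves (\ref{cs}).

A weaker bound holds for \emph{any} nonnegative phase shift that depends on the medium only
through $\zeta$ and gives a twice differentiable $K$. Integration by parts in (\ref{BU}) yields
\begin{equation}
\frac{N(E)}{E}=\frac{d_i}{2\pi^3}\int_0^EdM\,\delta_i(M)\,M\sqrt{1-M^2/E^2},
\end{equation}
which is nondecreasing. Thus $Eg\ge N$, and the argument with $\nu=1$ gives $c_s^2\le1$. This
includes the replacement $\delta\to\delta-\sin\delta\cos\delta$ of the generalized
Beth--Uhlenbeck formula \cite{BRB}.

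\section{Results}

\subsection{Mean-Field Potential}

At $\mu=0$ we associate with any pressure the dimensionless quantities
\begin{equation}
\sigma=\frac{1}{T^3}\frac{\partial P}{\partial T},\qquad
\chi=\frac{1}{T^2}\frac{\partial^2P}{\partial\mu_B^2},\qquad
\chi_4=\frac{\partial^4P}{\partial\mu_B^4},\qquad
D=T\frac{\partial\sigma}{\partial T},\qquad X=T\frac{\partial\chi}{\partial T}.
\end{equation}
The subscript $L$ marks the data. The subscripts $h$, $Q$, $G$ and $K$ refer to
$P_{\rm MHRG}$, $P_Q$, $P_G$ and $K$, differentiated at fixed $\zeta$. Note that
$\chi_G=D_G=0$.

\emph{Let $P_L$, $\chi_L$, $m_L>0$ and $\phi_L>0$ be analytic on a compact interval of positive
temperatures, with $dm_L/dT<0$. An analytic potential $V$ with a stable solution that
reproduces these four functions exists if and only if}
\begin{equation}
\label{cond}
z_q\equiv\frac{\chi_L-\chi_h}{\chi_Q}>0,\qquad
z_g\equiv\frac{\sigma_L-\sigma_h-z_q\sigma_Q}{\sigma_G}>0,\qquad
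b\equiv D_L-D_h-z_qD_Q>0
\end{equation}
\emph{throughout the interval, the model quantities being evaluated at $m_L(T)$ and
$\phi_L(T)$.}

Suppose that $V$ exists. Since $K$ is even in $\mu$, Eq.~(\ref{envelope}) gives
$\chi_L=\chi_K$ as well as $\sigma_L=\sigma_K$. This fixes the two positive weights as in
(\ref{cond}) and so defines a curve $\zeta_L(T)$. The $TT$ component of (\ref{envelope}) reads
\begin{equation}
\label{b}
T^2b=\dot\zeta_L\cdot H\dot\zeta_L ,
\end{equation}
where the dot denotes $d/dT$. This is positive because $\dot m_L\ne0$.

Conversely, assume (\ref{cond}). Let $\theta(m)$ be the inverse function of $m_L$, and let
$Y=(\phi,z_q,z_g)$. We use $\theta$ and $e=Y-Y_L(\theta)$ as coordinates for $\zeta$. Put
$\beta=\theta^2b(\theta)$, and let $S=\partial_Y\partial_TK$, evaluated at $T=\theta$, $\mu=0$
and $\zeta_L(\theta)$. For any analytic $\omega(\theta)>0$, define
\begin{equation}
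\label{V}
V(\zeta)=K(\theta,0;\zeta)-P_L(\theta)+\frac{(S\cdot e)^2}{2\beta}+\frac{\omega}{2}|e|^2 .
\end{equation}
This is a function of the order parameters alone. With it,
\begin{equation}
\Omega(T,0;\zeta)+P_L(T)=\int_\theta^TdT'\,\left[\dot P_L(T')-\partial_TK(T',0;\zeta)\right]
+\frac{(S\cdot e)^2}{2\beta}+\frac{\omega}{2}|e|^2 .
\end{equation}
By the definition of $z_g$, the integrand vanishes at $T'=\theta$, $e=0$. To first order it
equals $\beta(T'-\theta)-S\cdot e$. Setting $\tau=\theta-T$, we find
\begin{equation}
\label{quad}
\Omega(T,0;\zeta)=-P_L(T)+\frac{\beta}{2}\left(\tau+\frac{S\cdot e}{\beta}\right)^2
+\frac{\omega}{2}|e|^2+\mathcal O\big((|\tau|+|e|)^3\big).
\end{equation}
Hence $\zeta_L(T)$ is a stable solution of all four gap equations, with pressure $P_L$. Its
susceptibility is $\chi_K=\chi_L$ by the definition of $z_q$. This completes the proof. The
solution extends analytically to a neighborhood of $\mu=0$, and (\ref{cs}) holds as far as it
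remains stable.

\subsection{Pressure and Baryon Number Susceptibility}

We now check (\ref{cond}) for the mass (\ref{mL}). We take the established hadrons made of
$u$, $d$ and $s$ quarks, with $N_i=2$ or $3$, and omit the broad $f_0(500)$ and $K_0^*(700)$ as
usual. It suffices to work at $\eta=0$ and $\phi=0$. The inequalities are strict, so on a
compact temperature interval they persist for all sufficiently small positive $\eta$ and
$\phi_L$.

For one ideal species of mass $aT$ and baryon number $B$, Eq.~(\ref{moments}) gives
\begin{equation}
\label{ideal}
\sigma=\frac{I_4}{3},\qquad \chi=B^2I_2,\qquad D=a^2I_2,\qquad
I_n=\int_0^\infty\frac{dq\,q^n}{2\pi^2}\,\psi''\big(\sqrt{q^2+a^2}\big).
\end{equation}
For a baryon, therefore, $D=a^2\chi$ and $\sigma=\rho(a)\chi$, with $\rho=I_4/3I_2$. The
function $\rho$ is increasing. Indeed, $d\rho/da^2$ is the covariance, with weight
$q^2\psi''$, of $q^2/3$ and $\partial\ln\psi''/\partial a^2=-\tanh(\xi/2)/2\xi$, and both
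increase with $q$. From $e^{-\xi}(1+e^{-a})^{-2}\le\psi''\le e^{-\xi}$ we also have
\begin{equation}
\label{rho}
\rho(a)\le(1+e^{-a})^2\,\frac{aK_3(a)}{K_2(a)}\le(1+e^{-a})^2(a+4),
\end{equation}
where $K_n$ are modified Bessel functions. Quarks have $|B|=1/3$, and at $\phi=0$ their mode
function is that of a fermion with argument $3\xi$. Consequently
\begin{equation}
\label{quark}
D_Q\le(3m_s/T)^2\chi_Q\quad\text{for all }\phi,\qquad
\sigma_Q\le\rho(3m_s/T)\,\chi_Q\quad\text{for }\phi=0 .
\end{equation}

\paragraph*{Below 160 MeV.}
Here we represent the data by the ideal HRG of the listed hadrons. The LQCD results are
compatible with it \cite{HotQCD,WB12}, although above 150~MeV it runs along the lower edge of
the error band of \cite{HotQCD}. In this range $m\ge265$~MeV, so every baryon threshold is at
least $3\sqrt2\,m>3m_s$. By (\ref{deficit}), the difference between the HRG and the MHRG
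consists of ideal mesons and of ideal baryons heavier than $3m_s$. Hence $\chi_L-\chi_h>0$ and
\begin{equation}
\sigma_L-\sigma_h>\rho(3m_s/T)(\chi_L-\chi_h)\ge z_q\sigma_Q,\qquad
D_L-D_h>(3m_s/T)^2(\chi_L-\chi_h)\ge z_qD_Q .
\end{equation}
These are the conditions (\ref{cond}). No detail of the spectrum has entered.

\paragraph*{Above 160 MeV.}
At 160~MeV the meson thresholds are 751, 884 and 1018~MeV, and the baryon thresholds are 1126,
1259, 1393 and 1527~MeV. The only bound baryons are the octet and its antiparticles, and they
dissolve below 165~MeV. At most ten meson states are bound, namely $\pi$, $K$, $\eta(548)$,
$\eta'$ and $f_0(980)$, and they dissolve below 191~MeV. By (\ref{deficit}), each cluster
contributes less to $\sigma$, $\chi$ and $D$ than the corresponding ideal gas.

The 8 nucleon states have $a>5.6$ and the 24 hyperon states have $a>6.7$. With
$\chi\le a^2K_2(a)/2\pi^2$ per state this gives $\chi_h<0.08$. The data have $\chi_L>0.11$
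\cite{WB12}, so $z_q>0$.

Each pion state has $\sigma\le2\pi^2/45$. The other seven meson states have $a>2.5$ and
$\sigma<0.22$. The mesons thus contribute $\sigma_M<2.9$. Writing (\ref{ideal}) as an integral
over $\xi$ and using $a^2\sqrt{\xi^2-a^2}\le2\xi^3/3\sqrt3$, we find
$D\le(2/\sqrt3)(2\pi^2/45)$ per state, so $D_M<5.1$. Above 191~MeV, $\sigma_M=D_M=0$.

A bound baryon cluster is an ideal gas with heavier states removed. It therefore obeys
$\sigma\le\rho(a)\chi$ and $D\le a^2\chi$, with $a=M_i/T$. Let $\bar a$ be an upper bound for
$3m_s/T$ and for these values of $a$. Together with (\ref{quark}), we see that $z_g>0$ and
$b>0$ follow from
\begin{equation}
\label{suff}
\sigma_L>\sigma_M+\rho(\bar a)\,\chi_L,\qquad D_L>D_M+\bar a^2\chi_L .
\end{equation}
Table~\ref{tab} shows that both inequalities hold.

\begin{table}[htb]
\caption{Check of (\ref{suff}). The upper limits on $\chi_L$ include the errors in Table~1 of
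\cite{WB12}. The columns ``sufficient'' bound the right-hand sides of (\ref{suff}) from above.
The columns ``LQCD'' give the smallest value in each interval, rounded, for the parametrization
of the Wuppertal--Budapest pressure in \cite{NH}.\label{tab}}
\setlength{\tabcolsep}{3mm}
\begin{tabular}{ccccccc}
\hline\hline
 & & & \multicolumn{2}{c}{$\sigma_L$} & \multicolumn{2}{c}{$D_L$}\\
$T$ [MeV] & $\bar a$ & $\chi_L\le$ & sufficient & LQCD & sufficient & LQCD\\
\hline
160--165 & 8.3 & 0.15 & 4.8 & 5.9 & 15.5 & 20\\
165--191 & 5.6 & 0.23 & 5.2 & 6.5 & 12.4 & 18\\
191--400 & 2.2 & 0.31 & 2.4 & 9.5 & 1.6  & 3\\
\hline\hline
\end{tabular}
\end{table}

\paragraph*{Range of the Polyakov loop.}
The choice $\phi=0$ was needed only for $z_g>0$, and above 220~MeV it can be dropped. For
$0\le\phi\le1$ write $3\phi=1+2\cos\vartheta$ and $U=\vartheta^2/\pi^2\le4/9$. Then $\psi_\phi$
describes three fermions with imaginary chemical potentials $0$ and $\pm i\vartheta T$. The
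free massless pressure gives
\begin{equation}
\sigma_Q=\frac{7\pi^2}{5}\left(1-\frac{20U}{7}+\frac{10U^2}{7}\right)
\le\frac{7\pi^2}{5}\left(1-\frac{20U}{9}\right),\qquad \chi_Q=\frac{1-2U}{3}.
\end{equation}
By (\ref{ideal}), the quark masses lower $\sigma_Q$. They lower $\chi_Q$ by at most
$\epsilon/3$, with $\epsilon=\sum_fm_f^2/(\pi T)^2$, because
$\xi\sqrt{\xi^2-a^2}\ge\xi^2-a^2$ and $\int_0^\infty\psi_\phi''d\xi=3/2$. For
$\epsilon\le0.1$ it follows that $\sigma_Q/\chi_Q\le21\pi^2/[5(1-\epsilon)]$. Above 220~MeV we
have $\epsilon<0.024$, so this bound is below 42.5. The central value of $\sigma_L/\chi_L$
rises from 45 at 220~MeV to 53 at 400~MeV. Every $\phi_L\in(0,1]$ is therefore admissible in
this range.

\subsection{Fourth-Order Susceptibility and Finite Density}

\emph{Every stable solution that reproduces $P_L$, $\chi_L$, $m_L$ and $\phi_L$ obeys}
\begin{equation}
\label{chi4}
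\chi_4\ge\chi_4^{\min}\equiv\chi_{4,K}+\frac{3\,(X_L-X_K)^2}{b}.
\end{equation}
\emph{Every analytic function $\chi_{4,L}(T)>\chi_4^{\min}(T)$ is reproduced by (\ref{V}) with
a suitable $\omega$.}

To prove this, let $R=\partial_\zeta\partial_{\mu_B}^2K$. A small $\mu_B$ shifts the solution
by $H^{-1}R\,\mu_B^2/2$, which adds $R\cdot H^{-1}R\,\mu_B^4/8$ to the pressure. Thus
$\chi_4=\chi_{4,K}+3R\cdot H^{-1}R$. Differentiating $\chi_L=\chi_K$ along the curve $\zeta_L$
gives $R_0\equiv R\cdot\dot\zeta_L=T(X_L-X_K)$. The Cauchy--Schwarz inequality
$R_0^2\le(R\cdot H^{-1}R)(\dot\zeta_L\cdot H\dot\zeta_L)$ and Eq.~(\ref{b}) yield
(\ref{chi4}). The same reasoning underlies the Prigogine--Defay inequality for glasses
\cite{Davies}.

For the potential (\ref{V}), the quadratic form (\ref{quad}) gives
\begin{equation}
\chi_4=\chi_4^{\min}+\frac{3|r|^2}{\omega},\qquad
r=\partial_Y\partial_{\mu_B}^2K-\frac{R_0}{\beta}\,S .
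\end{equation}
The vector $r$ never vanishes. If $R_0\ne0$, its $z_g$ component is $-R_0T^3\sigma_G/\beta$.
If $R_0=0$, its $z_q$ component is $T^2\chi_Q$. We can therefore choose
$\omega=3|r|^2/(\chi_{4,L}-\chi_4^{\min})$, which proves the second statement.

In the limit $\omega\to\infty$ the order parameters are locked to the curve $\zeta_L(\theta)$
and (\ref{chi4}) is saturated. The plasma can then be solved in closed form if we neglect
clusters and quark masses and set $\phi=1$. Let $\mu_Q=\mu_S=0$, $\hat\mu=\mu_B/T$ and
$W=\hat\mu^2/2+\hat\mu^4/36\pi^2$. We have
\begin{equation}
K=T^4\left[\tfrac14\sigma_L(\theta)+\chi_L(\theta)W\right],\qquad
V=\tfrac14\theta^4\sigma_L(\theta)-P_L(\theta),\qquad
\frac{dV}{d\theta}=\tfrac14\theta^3D_L(\theta).
\end{equation}
The gap equation and the baryon density become
\begin{equation}
\label{Tprime}
\theta^4=T^4\left[1+4W\,\frac{X_L(\theta)}{D_L(\theta)}\right],\qquad
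\frac{n_B}{T^3}=\chi_L(\theta)\left(\hat\mu+\frac{\hat\mu^3}{9\pi^2}\right).
\end{equation}
The second formula has the form of the $T'$ expansion of LQCD with its Stefan--Boltzmann
correction \cite{Tp1,Tp2}. There, the effective temperature is built from higher
susceptibilities. Here it is fixed by $\sigma_L$ and $\chi_L$ alone, with
$\theta/T=1+\hat\mu^2X_L/2D_L+\dots$, and
\begin{equation}
\label{chi4min}
\chi_4^{\min}=\frac{2\chi_L}{3\pi^2}+\frac{3X_L^2}{D_L}.
\end{equation}
As an illustration, the parametrizations of \cite{NH} give $\chi_L\approx0.24$,
$X_L\approx0.29$ and $D_L\approx16.6$ at 200~MeV. Then $\chi_4^{\min}\approx0.03$, while their
$\chi_4^B$, which is not continuum extrapolated, is about $0.04$. This is consistent with
(\ref{chi4}) and corresponds to a finite $\omega$.

\section{Discussion and Conclusions}

We have obtained a cluster expansion of hadron--quark--gluon matter in which a single
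thermodynamic potential determines the quark mass, the Polyakov loop and the Mott dissociation
of the full HRG. The back-reaction of the clusters does force a sudden switch of the quark
mass, as expected in \cite{BIR}, when the phase shifts are step functions. This is a property
of that ansatz and not of self-consistency. With the phase shifts (\ref{delta}), the gap
equations have a stable analytic solution that follows the LQCD condensate and reproduces the
pressure and $\chi_2^B$ exactly. Every stable continuation to finite density is convex and
causal.

The result has the following limits. First, the agreement is a reconstruction: the data
determine $V$, and what they test are the inequalities (\ref{cond}) and (\ref{chi4}). Since a
range of $\eta$ and $\phi_L$ is admissible, this agreement does not by itself fix the
composition of the matter. Second, below 160~MeV we verified (\ref{cond}) for the HRG values
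and hence for curves sufficiently close to them, not for the whole LQCD error band. We have not
determined how large $\eta$ may be, nor whether the renormalized lattice Polyakov loop is
admissible below 220~MeV, and we have not tested (\ref{chi4}) in the crossover region. Third,
stability means a local minimum. A global minimum requires in addition
\begin{equation}
P_L(T)-P_L(\theta)\ge K(T,0;\zeta_L(\theta))-K(\theta,0;\zeta_L(\theta))
\end{equation}
for all $T$ and $\theta$. We have not verified this, and it may fail for a long hadron list at
$T\gg\theta$, because our phase shifts contain no Pauli blocking. Finally, the relation
(\ref{mL}) between mass and condensate and the choice $\bar\phi=\phi$ remain model assumptions.

The next step is to follow the solution of (\ref{gap}) with the potential (\ref{V}) to large
$\mu_B$. Since $K$ is analytic, a Mott line no longer produces a singularity by itself. A
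critical endpoint can occur on this branch only where $\det H$ vanishes.

\end{document}
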